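# Locally chordal graphs without local finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrishami and Knappe proved that a locally finite graph has an $r$-acyclic region representation if and only if its balls of radius $r/2$ are chordal. We characterise the graphs with such a representation with no restriction on degrees or cardinality. For $r\ge4$ they are exactly the graphs whose balls of radius $r/2$ are intersection graphs of subtrees of a tree. For $r=3$ the same holds if there is no uncountable clique, but it fails for a graph with $\aleph_1$ vertices. We also characterise the intersection graphs of subtrees of a tree in every cardinality. For finite graphs we bound the size of the representation optimally up to a constant factor, which proves a conjecture of Abrishami and Knappe.

## 1. Introduction

Graphs are simple and of arbitrary cardinality, and we work in ZFC. A *hole* is an induced cycle of length at least 4, and a graph without holes is *chordal*. Connected sets are nonempty. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two vertex sets *touch* if they intersect or are joined by an edge. A vertex $x$ is *complete* to $S$ if $S\subseteq N(x)$.

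A *(region) representation* of $G$ over a graph $H$ assigns to each vertex $v$ a connected subgraph $H_v\subseteq H$, so that distinct vertices are adjacent exactly when their subgraphs meet. Put $H_X=\bigcup_{x\in X}H_x$. The *bag* of a node $h$ is the clique $W_h=\{v:h\in H_v\}$. The representation is *$r$-acyclic* if $H_X$ is a forest whenever $|X|\le r$. It is a *clique graph* if $H=H_{V(G)}$, each $H_v$ is induced, and $h\mapsto W_h$ is a bijection onto the maximal cliques of $G$. A *subtree graph* is a graph with a representation over a tree, that is, with a tree-decomposition into cliques.

The ball $B_{r/2}(v)$ consists of the vertices at distance at most $r/2$ from $v$ and the edges $xy$ with $d(v,x)+d(v,y)<r$. A graph is *$r$-locally chordal* if all these balls are chordal. Throughout, $r\ge3$ is an integer.

### Previous results

The main theorem of Abrishami and Knappe [AK, Theorem 1] says:

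> A **locally finite** graph is $r$-locally chordal if and only if it has an $r$-acyclic representation.

The finite case with $r=3$ is due to Gavril [G]. The theorem in [AK] lists three further conditions, phrased in terms of graph-decompositions. For arbitrary graphs these are equivalent to having an $r$-acyclic representation [AK, §§2, 6, 7], so we discuss only representations. Local finiteness enters through the decompositions of covering graphs of Jacobs and Knappe [JK]. I know of no earlier extension of the theorem beyond locally finite graphs.

The hypothesis cannot simply be deleted. Halin [H] found a countable chordal graph that is not a subtree graph, and by Lemma 2 below it has no 3-acyclic representation.

For subtree graphs the following is known. Halin [H] proved that chordal graphs without infinite cliques are subtree graphs. Chudnovsky, Nguyen, Scott and Seymour [CNSS] weakened the hypothesis. Pitz, Real and Schaut [PRS, Theorem 1.2] weakened it further: every chordal graph without a *strict comb of cliques* is a subtree graph. Such a comb is an infinite clique $\{x_1,x_2,\dots\}$ together with, for each $i>1$, a vertex adjacent to $x_1,\dots,x_{i-1}$ and to none of $x_i,x_{i+1},\dots$.

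Diestel [D1] characterised the countable subtree graphs, but his characterisation fails for uncountable graphs [D2]. The paper [PRS] characterises the graphs with a tree-decomposition into finite cliques, and lists the characterisation of all subtree graphs as an open problem.

### New results

A *$v$-trace* is a nonempty clique contained in $N(v)\cap N(u)$ for some $u\notin N[v]$. Let $G^v$ be obtained from $G[N[v]]$ by adding, for each $v$-trace $K$, a new vertex $y_K$ with neighbourhood $K$.

**Theorem A.** *For an arbitrary graph $G$, consider these statements.*

* *(a) $G$ has an $r$-acyclic representation.*
* *(b) $G$ has no hole of length at most $r$, and every $G^v$ is a subtree graph.*
* *(c) Every ball $B_{r/2}(v)$ is a subtree graph.*

*Then (a) and (b) are equivalent and imply (c). All three are equivalent if $r\ge4$ or if $G$ has no uncountable clique. For $r=3$, some chordal graph with $\aleph_1$ vertices satisfies (c) but not (a).*

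Finite chordal graphs are subtree graphs, so Theorem A contains the theorem of [AK]. Our second theorem turns (b) and (c) into conditions that do not mention representations.

A *binary scheme* is a family of connected sets $C_\sigma$, indexed by the finite 0–1 sequences, such that $C_{\sigma0}$ and $C_{\sigma1}$ are non-touching subsets of $C_\sigma$. A vertex set $X$ is *scattered* if every binary scheme has a member disjoint from $X$.

**Theorem B.** *An arbitrary graph $F$ is a subtree graph if and only if it is chordal and satisfies the following two conditions.*

* *(H) If connected sets $D,E$ do not touch, then some vertex of $D$ is complete to $N(D)\cap N(E)$.*
* *(S) $V(F)$ is a countable union of scattered sets.*

Condition (H) is a form of the accessibility condition in Diestel's work on the countable case, where (S) holds trivially. Condition (S) is modelled on Jung's criterion for normal spanning trees [J]. Theorem B is a characterisation of that kind, rather than one by forbidden minors.

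We also obtain the theorem of [AK], with "chordal" unchanged, under a much weaker hypothesis.

**Corollary C.** *Suppose $G$ has no strict comb of cliques, as is the case if it has no infinite clique. Then $G$ is $r$-locally chordal if and only if it has an $r$-acyclic representation, if and only if it has an $r$-acyclic clique graph.*

Finally, let $\mathrm{ex}_r(n)$ be the maximum number of edges in an $n$-vertex graph of girth greater than $r$.

**Theorem D.** *A finite connected $r$-locally chordal graph with $n\ge2$ vertices has at most $3\,\mathrm{ex}_r(n)-n$ maximal cliques. Each of its $r$-acyclic clique graphs has at most $4\,\mathrm{ex}_r(n)-2n$ edges.*

An extremal graph of girth greater than $r$ is $r$-locally chordal and has $\mathrm{ex}_r(n)$ maximal cliques. So the bounds are optimal up to absolute constant factors. The Moore bound [AHL] gives $\mathrm{ex}_r(n)=O(n^{1+1/\lfloor r/2\rfloor})$. Summing over components proves the conjecture in [AK, §9.1] that, for every $\varepsilon>0$ and large enough $r$, there are $O(n^{1+\varepsilon})$ maximal cliques. The bound given there is $n^2$.

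## 2. Tree models

A *tree model* of $F$ is a representation over a tree $T$, viewed as a tree with bags. It *holds* a set if some bag contains that set. In a rooted tree, the *top* of a subtree is its node nearest the root. The *depth* of a subtree is the distance from its top to the root.

Let $T$ be a tree model of $F$. It is standard that $F$ is chordal. If $D$ is connected then $T_D$ is a subtree, and $T_D$ meets $T_E$ exactly when $D$ and $E$ touch. We use five elementary facts.

**(T1)** Finitely many pairwise intersecting subtrees have a common node. Hence $T$ holds every finite clique, and $T_v$ with its bags is a tree model of $F[N[v]]$.

**(T2)** If connected sets $D,E$ do not touch, then $N(D)\cap N(E)$ lies in the bag of a node of $T_D$. Indeed, every subtree meeting both $T_D$ and $T_E$ contains the path between them.

**(T3)** If $T$ holds $K$, and $K\subseteq N[D]$ for a connected set $D$, then $K$ lies in the bag of a node of $T_D$. Take the node of $T_D$ nearest to a node whose bag contains $K$.

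**(T4)** If $D$ is connected and $x\in N[D]$, then $D\cap N[x]$ is connected. This is clear if $x\in D$. Otherwise, by chordality, an induced path in $D$ between two neighbours of $x$ consists of neighbours of $x$.

**(T5)** If $T$ is rooted and $(C_\sigma)$ is a binary scheme, then the subtrees $T_{C_\sigma}$ have unbounded depth. Indeed, $T_{C_{\sigma0}}$ and $T_{C_{\sigma1}}$ are disjoint subtrees of $T_{C_\sigma}$, so one of them misses its top.

A tree model is *reduced* if the bags of adjacent nodes are incomparable under inclusion.

**Lemma 1.** *For every tree model of $F$ there is a reduced one that holds all its bags. The bags of a reduced tree model are distinct maximal cliques.*

*Proof.* Root the tree. When we contract a subtree, the new node receives the union of its bags.

First contract every edge from a parent $s$ to a child $t$ with $W_t\subseteq W_s$. Each new bag is the old bag at the top of the contracted subtree. Afterwards every child's bag contains a vertex missing from its parent's bag.

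Next, every node $s$ that has a child $t$ with $W_s\subseteq W_t$ selects one such child. Contract the selected edges. They form descending paths and rays with increasing bags, so the new bags are cliques.

Consider an uncontracted edge from a parent $s$ to a child $t$. A vertex of $W_t\setminus W_s$ occurs only on the $t$-side of this edge. If $W_s\not\subseteq W_t$, then a vertex of $W_s\setminus W_t$ occurs only on the $s$-side. Otherwise $s$ selected a child $t'\ne t$, and a vertex of $W_{t'}\setminus W_s$ occurs only on the $s$-side. So the two new bags are incomparable.

Now consider a reduced model. If a vertex $x$ were complete to $W_t$, then $W_t$ would lie in the next bag on the path towards $T_x$. If $W_t=W_s$ with $s\ne t$, then $W_t$ would lie in the next bag towards $s$. Both are impossible. ∎

A representation of $G$ is *tree-like* if, for every $v$, the graph $H_v$ is a tree and $x\mapsto H_x\cap H_v$ is a tree model of $G[N[v]]$. The next lemma is essentially contained in [G] and [AK]. We include a short proof.

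**Lemma 2.** *Every 3-acyclic representation is tree-like. In a tree-like representation, $H_X$ is a forest if and only if $G[X]$ is chordal. Consequently, a representation is $r$-acyclic if and only if it is tree-like and $G$ has no hole of length at most $r$.*

*Proof.* Suppose the representation is 3-acyclic, and let $x,y\in N[v]$ be equal or adjacent. Then $H_v\cup H_x\cup H_y$ is a tree, so $H_v\cap H_x\cap H_y$ is a nonempty subtree by (T1). This proves the first assertion.

If $H_X$ is a forest, then $G[X]$ is chordal. For the converse we may assume that $X$ is finite, and we use induction on $|X|$. By Dirac's theorem [Di], some $x\in X$ has pairwise adjacent neighbours in $X$. Then $H_x\cap H_{X\setminus\{x\}}$ is a union of pairwise intersecting subtrees of $H_x$, so it is empty or connected. A union of two forests with empty or connected intersection is a forest. ∎

## 3. Gluing local trees

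Call a tree model of $G[N[v]]$ *anchored* if it holds every $v$-trace. **An anchored model exists if and only if $G^v$ is a subtree graph.** Given an anchored model, attach for each trace $K$ a leaf with bag $K\cup\{y_K\}$ to a node whose bag contains $K$. Conversely, a tree model of $G^v$ holds $K$ by (T2) applied to $\{v\}$ and $\{y_K\}$, and we restrict its bags to $N[v]$.

**Proposition 3.** *If every $G[N[v]]$ has an anchored tree model, then $G$ has a tree-like representation whose bags are distinct maximal cliques. If each given model holds all cliques of its graph $G[N[v]]$, the representation can be chosen to be a clique graph.*

*Proof.* We build a graph $H$ whose nodes carry cliques of $G$ as bags. In this proof $H_x$ denotes the subgraph induced by the nodes whose bags contain $x$. Call $H$ a *partial model for* $U\subseteq V(G)$ if:

* (P1) $H=\bigcup_{a\in U}H_a$;
* (P2) for each $a\in U$, the graph $H_a$ with its bags is an anchored tree model of $G[N[a]]$.

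We show that, for $v\notin U$, a partial model $H$ for $U$ extends to a partial model $H'$ for $U\cup\{v\}$, with the old bags unchanged and $H'_a=H_a$ for all $a\in U$. We can then well-order $V(G)$, start from the empty graph, and take unions at limit stages. The result is a partial model for $V(G)$, which is a tree-like representation.

By Lemma 1, choose a reduced anchored tree model $T$ of $G[N[v]]$. Its bags are maximal cliques of $G$ containing $v$. Let $\mathcal A$ be the set of vertex sets of components of $G[N(v)\cap U]$. The subtrees $T_A$ with $A\in\mathcal A$ are disjoint. We shall replace each of them by a tree that is already present in $H$.

**Step 1: the existing trees.** For $a\in A\in\mathcal A$, put
$$J_a=H_a\cap H_v,\qquad J_A=\bigcup_{a\in A}J_a .$$
A bag of $J_A$ is a clique containing $v$ and a vertex of $A$, so it meets $U$ only within $A$. Thus the graphs $J_A$ are disjoint. By (P1), their union is $H_v$.

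By (P2) and (T1), $J_a$ is a tree model of $G[N[a]\cap N[v]]$. Therefore $a\mapsto J_a$ is a tree-like representation of $G[A]$. This graph is connected, and it is chordal because $A\subseteq N[v]$. By Lemma 2, $J_A$ is a tree.

For $x\in N[v]$ we have
$$H_x\cap J_A=\bigcup_{a\in A\cap N[x]}(H_x\cap J_a).$$
Each term is a nonempty subtree. The terms for adjacent $a,b$ meet, because $J_a$ holds the clique $\{a,b,x\}$. Applying (T4) in $G[N[v]]$ gives:

$$H_x\cap J_A\text{ is nonempty and connected if }T_x\text{ meets }T_A,\text{ and is empty otherwise.}\tag{1}$$

**Step 2: attachment points.** Let $st$ be an edge of $T$ with $s\in T_A$ and $t\notin T_A$. We claim that $J_A$ holds $W_s\cap W_t$.

Choose $a\in A\cap W_s$. Then $a\notin W_t$. As $T$ is reduced, there is also a vertex $b\in W_t\setminus W_s$. The subtrees $T_a$ and $T_b$ lie on opposite sides of $st$, so $b\notin N[a]$. Hence $W_s\cap W_t$ is an $a$-trace, and $H_a$ holds it by (P2). Since this set contains $v$, the node holding it lies in $J_a$.

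**Step 3: the extension.** Add to $H$ all nodes of $T$ outside the subtrees $T_A$, with their bags. For each edge $st$ of $T$ lying in no $T_A$, add a corresponding edge. If its end $s$ lies in some $T_A$, replace that end by a node of $J_A$ whose bag contains $W_s\cap W_t$. Treat the end $t$ in the same way. Call the result $H'$.

The new bags avoid $U$, and a new edge between old nodes joins two different trees $J_A$. Hence $H'_a=H_a$ for all $a\in U$. All new nodes and edges lie in $H'_v$, so (P1) holds.

**Step 4: (P2) for $v$.** The graph $H'_v$ arises from $T$ by replacing the disjoint subtrees $T_A$ with the trees $J_A$, so it is a tree. Let $x\in N[v]$. Each edge of $T_x$ outside the $T_A$ has become an edge whose two end bags contain $x$. Together with (1), this shows that $H'_x\cap H'_v$ is nonempty and connected.

It remains to show that $H'_v$ holds every set $K$ that is an edge of $G[N[v]]$ or a $v$-trace. Some bag $W_t$ of $T$ contains $K$. If $t$ was added to $H$, we are done. Otherwise $W_t$ contains some $a\in N(v)\cap U$, and $K\subseteq N[a]\cap N[v]$. If $K$ is an edge, then $J_a$ holds it.

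Now let $K\subseteq N(v)\cap N(u)$ with $u\notin N[v]$. If $u\notin N[a]$, then $a\notin K$ and $K$ is an $a$-trace, so $H_a$ holds $K$. If $u\in N[a]$, then $H_a$ holds $K$ by (T2) applied to $\{v\}$ and $\{u\}$. In both cases (T3), applied in $H_a$ with $D=\{v\}$, shows that $J_a$ holds $K$. This completes the extension step.

The bags added at this step are distinct maximal cliques avoiding $U$, whereas all old bags meet $U$. So all bags of the final representation are distinct maximal cliques. Finally, suppose the local models hold all cliques. A maximal clique with first vertex $v$ is then a bag of $T$ avoiding $U$, so it is added when $v$ is processed. ∎

## 4. The main equivalences

We use the following theorem of Abrishami, Knappe and Kobler [AKK, Theorem 1]: *an arbitrary graph is $r$-locally chordal if and only if it has no hole of length at most $r$ and no vertex complete to a hole.*

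**Theorem A, (a)⇔(b).** Proposition 3 and Lemma 2 give (b)⇒(a).

Assume (a). By Lemma 2, the representation is tree-like and there is no hole of length at most $r$. Let $K\subseteq N(v)\cap N(u)$ be a $v$-trace, with $u\notin N[v]$, and choose $s\in K$. Then $u$, $v$ and $K$ lie in $N[s]$. By (T2) in the tree model $H_s$, some node of $H_s\cap H_v$ has a bag containing $K$. Thus $H_v$ is anchored, and (b) follows.

**Theorem A, (a)⇒(c).** By Lemma 2, there is no hole of length at most $r$ and every $G[N[v]]$ is chordal. By [AKK], all balls $B_{r/2}(v)$ are chordal. If $r$ is odd, such a ball is an induced subgraph $G[X]$. By Lemma 2 it is represented over the tree $H_X$.

Let $r=2d$ with $d\ge2$. Let $X$ and $D$ be the sets of vertices at distance at most $d-1$ and at most $d-2$ from $v$, respectively. For $u$ at distance $d$, the graph $G[X\cup\{u\}]$ is an induced subgraph of the ball, so $H_{X\cup\{u\}}$ is a tree. By (T2) for $D$ and $\{u\}$, some node $h_u$ of $H_D\subseteq H_X$ has a bag containing $N(u)\cap X$.

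Restrict the bags of the tree $H_X$ to $X$. For each such $u$, attach to $h_u$ a leaf with bag $\{u\}\cup(N(u)\cap X)$. This is a tree model of the ball.

**Theorem A, (c)⇒(b) for $r\ge4$.** A hole of length at most $r$ through $v$ would be a hole of $B_{r/2}(v)$, which is impossible. The ball contains $G[N[v]]$ and all edges from $N(v)$ to vertices at distance 2. By (T2), a tree model of the ball holds every $v$-trace. Restricting its bags to $N[v]$ gives an anchored model.

The assertions of Theorem A specific to $r=3$ are proved in Section 6.

**Proof of Corollary C.** By (a)⇒(c), it suffices to find an $r$-acyclic clique graph when $G$ is $r$-locally chordal. Each $G[N[v]]$ is chordal and has no strict comb. By [PRS, Theorem 1.2] and Lemma 1, it has a reduced tree model $T$. We claim that $T$ holds every clique $K$ of $G[N[v]]$.

Root $T$, and let $t(x)$ be the top of $T_x$. For $x,y\in K$ the nodes $t(x)$ and $t(y)$ are comparable. If $t(x)$ is the ancestor, then $T_x$ contains the path between them. So if some $t(x)$ with $x\in K$ is deepest, its bag contains $K$.

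Otherwise choose $x_1,x_2,\ldots\in K$ whose tops have strictly increasing depth. For $i>1$, choose $w_i$ in the bag of the parent of $t(x_i)$ but not in $W_{t(x_i)}$. Then $w_i$ is adjacent to $x_j$ exactly when $j<i$. This is a strict comb, a contradiction.

Proposition 3 now gives a tree-like clique graph, which is $r$-acyclic by Lemma 2. ∎

## 5. Proof of Theorem B

A subtree graph is chordal and satisfies (H) by (T2). In a rooted tree model, the vertices whose subtrees have depth at most $k$ form a scattered set by (T5). This gives (S).

Conversely, let $F$ be chordal and satisfy (H) and (S). As in [PRS], we build a tree model from the root down, extending it into each remaining component. The work lies in choosing the bags so that every vertex is reached. We repeatedly use the fact that a connected set avoiding $N(C)$ either lies in $C$ or does not touch $C$.

### Tame cliques

Call a clique $S$ *tame* if every connected set $D$ with $S\subseteq N(D)$ contains a vertex complete to $S$. Cliques with at most one vertex are tame.

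**Claim 1.** *A clique that is the union of two tame cliques $S_1,S_2$ is tame.*

Let $D$ be connected with $S_1\cup S_2\subseteq N(D)$. Choose an induced path $P$ in $D$ from a vertex complete to $S_1$ to a vertex complete to $S_2$. By chordality, the neighbours on $P$ of each $s\in S_1\cup S_2$ form a nonempty subpath $P_s$. If $P_s$ and $P_{s'}$ were disjoint, the segment joining them would form a hole with $s$ and $s'$. Pairwise intersecting subpaths of a finite path have a common vertex, and this vertex is complete to $S_1\cup S_2$.

**Claim 2.** *If $C$ is connected and some $a\notin N[C]$ is complete to $N(C)$, then $N(C)$ is a tame clique.*

Two nonadjacent vertices of $N(C)$ would form a hole with $a$ and a shortest path through $C$. So $N(C)$ is a clique. Let $D$ be connected with $N(C)\subseteq N(D)$. If $D\subseteq C$, apply (H) with $E=\{a\}$. Otherwise $D$ does not touch $C$, and we apply (H) with $E=C$.

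### Ranks

Let $X$ be scattered. We assign ordinal *$X$-ranks* to the connected sets meeting $X$, by recursion on $\alpha$. A set $C$ with no smaller rank receives rank $\alpha$ if, of any two non-touching connected subsets of $C$ that meet $X$, at least one has rank less than $\alpha$.

A set that never receives a rank contains two non-touching connected subsets that meet $X$ and never receive a rank. Iterating would give a binary scheme all of whose members meet $X$. So every connected set meeting $X$ has an $X$-rank. Passing to a connected subset that meets $X$ cannot increase this rank.

Write $V(F)=\bigcup_{n\in\mathbb N}X_n$ with each $X_n$ scattered. For connected $C$, put $\rho(C)=(n,\alpha)$, where $n$ is least with $C\cap X_n\ne\emptyset$ and $\alpha$ is the $X_n$-rank of $C$. Then:

* (R1) The connected subsets $C'$ of $C$ with $\rho(C')=\rho(C)$ touch pairwise.
* (R2) Along a decreasing sequence of connected sets with a common vertex, $\rho$ is eventually constant.

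For (R2), note that the first coordinate is nondecreasing and bounded. Once it is constant, the second is nonincreasing.

### The construction

We build a rooted tree. The root has an empty bag, and its children are the components of $F$. Every non-root node will be a connected set $C$ for which $N(C)$ is a tame clique. Its bag will be a tame clique $Q(C)$ with
$$N(C)\subsetneq Q(C)\subseteq N[C],$$
and its children will be the components of $F[C\setminus Q(C)]$.

A child $C'$ satisfies $N(C')\subseteq Q(C)$. Either equality holds, or Claim 2 applies with $a\in Q(C)\setminus N(C')$. In both cases $N(C')$ is a tame clique, so the construction can continue.

A *bramble* is a family of pairwise touching connected sets. We give each non-root node $C$ an inclusion-maximal bramble $\mathcal B$ of $F$ that contains every connected $C'\subseteq C$ with $\rho(C')=\rho(C)$. If $C$ has the same value of $\rho$ as its parent, it inherits its parent's bramble. Otherwise we choose one by (R1) and Zorn's lemma.

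Put $S=N(C)$ and $K=\{x:\{x\}\in\mathcal B\}$. Then $K$ is a clique, and $K\subseteq N[C]$ because $C\in\mathcal B$. We choose $Q(C)$ as follows.

**Case 1: $S\not\subseteq K$.** Choose $s\in S\setminus K$. By maximality, some $B\in\mathcal B$ does not touch $\{s\}$. Then $B$ avoids $S$ and touches $C$, so $B\subseteq C$. It also avoids the set $Z$ of vertices of $C$ that are complete to $S$.

Let $D$ be the component of $F[C\setminus Z]$ containing $B$. As $S$ is tame, there is a vertex $a\in S\setminus N(D)$. Since $N(D)\subseteq S\cup Z$, this vertex is complete to $N(D)$. By Claims 2 and 1,
$$Q(C)=S\cup N(D)$$
is a tame clique. It properly contains $S$ because $D\ne C$. Note that $D$ is a child of $C$, that no other child belongs to $\mathcal B$, and that $S\not\subseteq N(D)$.

**Case 2: $S=K$.** Choose $c\in C$ complete to $S$, and put $Q(C)=S\cup\{c\}$.

**Case 3: $S\subsetneq K$ and $K$ is tame.** Put $Q(C)=K$.

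**Case 4: $S\subsetneq K$ and $K$ is not tame.** Then some connected set $D$ satisfies $K\subseteq N(D)$. It avoids $S$ and has a neighbour in $K\setminus S\subseteq C$, so $D\subseteq C$. Choose $d\in D$ complete to the tame clique $S$, and put $Q(C)=S\cup\{d\}$.

In Cases 2 and 4, the bag is tame by Claim 1.

### Every vertex lies in a bag

Suppose $x$ lies in no bag. Then the tree has a branch $C_0\supsetneq C_1\supsetneq\cdots$ of sets containing $x$. By (R2), after dropping finitely many terms, they all have the same $\mathcal B$ and the same $K$. Put $S_i=N(C_i)$. The sets $S_i$ are distinct, since $C_i$ is the component of $F-S_i$ containing $x$.

Suppose $S_i,S_j\subseteq K$ with $i<j$. We claim that $S_j=K$. Since $K\subseteq N[C_j]$, it suffices to show that $K\cap C_j=\emptyset$. If Case 2 or 3 applied to $C_i$, this follows from $K\subseteq Q(C_i)$. If Case 4 applied, its set $D$ avoids $S_j$ and contains $d\notin C_j$. So $D$ does not touch $C_j$, and the claim follows from $K\subseteq N(D)$.

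Hence at most two indices satisfy $S_i\subseteq K$. After dropping more terms, Case 1 applies to every $C_i$. Since $C_{i+1}\in\mathcal B$, it is the child $D$ of that case. So we can choose
$$a_i\in S_i\setminus S_{i+1}.$$
Then $a_i\notin N[C_{i+1}]$. Both $a_i$ and $a_{i+1}$ lie in the clique $Q(C_i)$, so $A=\{a_0,a_1,\dots\}$ is connected.

Let $E$ be the component of $F[\bigcap_iC_i]$ containing $x$. It does not touch $A$. Each vertex of $N(E)$ lies outside $\bigcap_i C_i$. For large $i$ it therefore lies in $S_i$ and is adjacent to $a_i$. Thus $N(E)\subseteq N(A)$.

By (H), some $a_i$ is complete to $N(E)$. As $a_i\notin N[C_{i+1}]$, the set $N(E)$ avoids $C_{i+1}$. Since $C_{i+1}$ is connected and contains $E$, we get $E=C_{i+1}$. This contradicts $E\subseteq C_{i+2}\subsetneq C_{i+1}$.

### The result is a tree model

For each vertex $x$, the nodes $C$ containing $x$ form a finite descending path. It ends at the unique node $C_x$ with $x\in C_x\cap Q(C_x)$. If $x\in Q(C)$ and $C\ne C_x$, then $x\in N(C)$, so $x$ lies in the parent's bag. Thus the nodes whose bags contain $x$ form a subtree.

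For an edge $xy$, let $C$ be the last node that contains both ends as a set. One of them, say $x$, lies in $Q(C)$. Every later node $C'$ containing $y$ has $x\in N(C')$. Hence $x,y\in Q(C_y)$. ∎

## 6. The case $r=3$ of Theorem A

### Graphs without uncountable cliques

Suppose $G$ has no uncountable clique and every $G[N[v]]$ is a subtree graph. We prove (b) by applying Theorem B to $G^v$.

Put $F=G[N[v]]$. Fix a rooted tree model $T$ of $F$ and, for each $s\in N(v)$, a rooted tree model $T^s$ of $G[N[s]]$. By (T2), $T^s$ holds every $v$-trace containing $s$.

The new vertices $y_K$ have cliques as neighbourhoods, so $G^v$ is chordal. Let $D$ be a connected set of $G^v$ other than a single new vertex, and put $D^\circ=D\cap V(F)$. Then $D^\circ$ is connected and meets $K$ whenever $y_K\in D$. Consequently $D$ and $D^\circ$ have the same closed neighbourhood in $G^v$.

**Condition (H).** Let $D,E$ be non-touching connected sets of $G^v$, and put $S=N(D)\cap N(E)$. No new vertex lies in $S$. We may assume that $|D|>1$ and $S\ne\emptyset$, and we may replace $D$ by $D^\circ$. Unless $E$ is a single new vertex, we can replace it by $E^\circ$ and use (H) in $F$.

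So let $E=\{y_K\}$. Then $S\subseteq K$. Choose $s\in S$ and put $D'=D\cap N(s)$, which is connected by (T4). For each $s'\in S$, the subtrees $T_s,T_{s'},T_D$ have a common node by (T1). Hence $S\subseteq N(D')$. Since $T^s$ holds $S$, (T3) gives a vertex of $D'$ complete to $S$.

**Condition (S).** A binary scheme $(C_\sigma)$ in $G^v$ yields a binary scheme $(C_\sigma^\circ)$ in $F$. So scattered sets of $F$ remain scattered in $G^v$, and it suffices to cover the new vertices.

The bags of $T$ are countable. Hence $N(v)$ is a countable union of sets $I$ such that the subtrees $T_s$ with $s\in I$ have distinct tops, all at one depth $m=m(I)$. For such a set $I$ and $k\in\mathbb N$, define
$$X(I,k)=\{y_K:\text{ for some }s\in K\cap I,\text{ a bag of }T^s\text{ at depth at most }k\text{ contains }K\}.$$
These countably many sets cover the new vertices. We show that they are scattered.

Suppose all members of a binary scheme $(C_\sigma)$ meet $X(I,k)$. By (T5), after passing to a subscheme, $T_{C_\emptyset^\circ}$ has depth at least $m$. Then at most one $s\in I$ touches $C_\emptyset^\circ$.

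Whenever $y_K\in C_\sigma\cap X(I,k)$, the set $C_\sigma^\circ$ meets $K$. So the vertex witnessing $y_K\in X(I,k)$ is always this same $s$. By (T4), the sets $C_\sigma^\circ\cap N[s]$ form a binary scheme in $G[N[s]]$. Each of them meets a bag of $T^s$ at depth at most $k$. This contradicts (T5).

### The counterexample

The example is a blow-up of a binary tree with added tops, a familiar obstruction in this area (compare [D2]).

Let $\Omega$ be a set of $\aleph_1$ infinite 0–1 sequences. Let $F$ have the vertices $(t,\xi)$, where $t$ is a finite 0–1 sequence and $\xi\in\Omega$. Distinct vertices $(s,\xi)$ and $(t,\xi')$ are adjacent if one of $s,t$ is an initial segment of the other, equality included. Obtain $G$ by adding, for each $\eta\in\Omega$, a vertex $z_\eta$ with neighbourhood
$$\{(t,\eta):t\text{ is an initial segment of }\eta\}.$$

The binary tree with bags $W_t=\{(s,\xi):s\text{ is an initial segment of }t,\ \xi\in\Omega\}$ is a tree model of $F$. Each $N(z_\eta)$ is a clique, so $G$ is chordal. It is also connected.

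Contracting the ray $\eta$ to one node and attaching a leaf with bag $N[z_\eta]$ gives a tree model of $G[V(F)\cup\{z_\eta\}]$. Every closed neighbourhood in $G$ contains at most one vertex $z_\eta$. So (c) holds for $r=3$.

Let $Y\subseteq\Omega$ be uncountable. Call $t$ *heavy* if uncountably many members of $Y$ extend it. Only countably many members of $Y$ have a non-heavy initial segment, so every heavy sequence has two incomparable heavy extensions. The sets
$$C_t=\{(s,\xi):s\text{ extends }t,\ \xi\in\Omega\}\cup\{z_\eta:\eta\text{ extends }t\}$$
are connected, and those with incomparable indices do not touch. Hence there is a binary scheme all of whose members meet $\{z_\eta:\eta\in Y\}$.

Thus every scattered set contains only countably many $z_\eta$. So $G$ violates (S) and is not a subtree graph. By Lemma 2, a 3-acyclic representation of a connected chordal graph is a representation over the tree $H_{V(G)}$. Therefore (a) fails. This completes the proof of Theorem A. ∎

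## 7. Proof of Theorem D

Let $H$ be an $r$-acyclic clique graph of $G$, which exists by Corollary C. It is connected. Identify its nodes with the maximal cliques, and put
$$m=|V(H)|,\qquad \beta=|E(H)|-m+1,\qquad e=\mathrm{ex}_r(n).$$
Since $e\ge n-1$, both bounds hold if $m=1$. Assume $m\ge2$.

**We have $\beta\le e-n+1$.** Choose a node $p_v\in H_v$ for each vertex $v$. Define a linear map $\varphi$ from the edge space of $G$ to that of $H$, over $\mathbb F_2$, by sending $uv$ to the $p_u$–$p_v$ path in the tree $H_u\cup H_v$. It maps the cycle space of $G$ into that of $H$.

This map of cycle spaces is surjective. Given a cycle $h_0h_1\dots h_k$ of $H$ with $h_k=h_0$, choose vertices $v_i$ with $h_{i-1}h_i\in E(H_{v_i})$. Write $[h,v]$ for the $h$–$p_v$ path in $H_v$. With indices modulo $k$ and $\varphi(vv)=0$, we have
$$h_{i-1}h_i=[h_{i-1},v_i]+[h_i,v_i],\qquad [h_i,v_i]+[h_i,v_{i+1}]=\varphi(v_iv_{i+1}).$$
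Summing shows that the cycle is the image of the closed walk $v_1\dots v_kv_1$.

A cycle of $G$ with vertex set $X$ of size at most $r$ maps into the cycle space of the forest $H_X$, and hence to zero. Let $G_0$ be an edge-maximal spanning subgraph of $G$ of girth greater than $r$. It is connected, and every other edge of $G$ closes a cycle of length at most $r$ with it. So the cycle space of $G_0$ already maps onto that of $H$. Its dimension is at most $e-n+1$.

**At most $e$ nodes have degree at most 2.** Let $Q$ be such a node. Distinct maximal cliques are incomparable and $|Q|\ge2$. So we can choose distinct $x,y\in Q$ such that no neighbour of $Q$ in $H$ contains both. As $H_x\cap H_y$ is connected, $Q$ is the only maximal clique containing the edge $xy$. Choose one such edge for each $Q$.

The chosen edges are distinct, and no two lie in a common triangle. Since $G$ has no hole of length at most $r$, every cycle of length at most $r$ has two consecutive edges in a common triangle: if the cycle is not a triangle, take a chord whose ends are closest along it. So the chosen edges form a graph of girth greater than $r$, and there are at most $e$ of them.

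**Counting.** Each leaf $Q$ of $H$ contains a vertex $x$ missing from its neighbour, and then $H_x=\{Q\}$. So $H$ has at most $n$ leaves. Since
$$\sum_{Q\in V(H)}(\deg Q-2)=2\beta-2,$$
at most $n+2\beta-2\le2e-n$ nodes have degree at least 3. Therefore $m\le3e-n$ and $|E(H)|=m+\beta-1\le4e-2n$. ∎
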